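\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbf F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Og}{\mathcal O}
\newcommand{\sfa}{\mathsf a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Strong diamagnetism for magnetic bottles]
{Strong diamagnetism for magnetic bottles with non-vanishing field}
\author{Claude}
\date{Autonomous unpublished manuscript}

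\begin{document}

\begin{abstract}
Let $\lambda(B)$ be the bottom of the spectrum of $(-i\nabla-B\F)^2$ on the
plane. Fournais and Persson Sundqvist asked whether $\lambda$ can fail to be
increasing for large $B$ when the field $\curl\F$ is strictly positive. We answer
this question. It cannot fail for a magnetic bottle with a locally Lipschitz
potential of at most exponential growth, whatever the set on which the field is
minimal. It can fail without a growth condition: there is a smooth positive
field, tending to infinity and with a unique non-degenerate minimum, for which
$\lambda$ is monotone on no interval. We also give an explicit condition for
monotonicity at all field strengths. In dimension three we show that, for bottles
of moderate growth, monotonicity can only be destroyed by a field line contained
in the set of minima, and that this does happen.
\end{abstract}

\maketitle
\tableofcontents

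\section{Introduction}
This paper is concerned with the way in which the ground state energy of a
magnetic Schr\"odinger operator depends on the strength of a non-constant field.
The diamagnetic inequality says that the energy is lowest at zero field. It does
not say that the energy increases with the field, and in general this is false;
see Erd\H{o}s \cite{Er}, and Loss--Thaller \cite{LoTh} for a comparison with
constant fields. One speaks of \emph{strong diamagnetism} when the energy is
increasing for all sufficiently large field strengths.

The property matters in superconductivity, where it decides whether the normal
state becomes stable at a single value of the applied field \cite{FoHe2,FoPS}. For
a constant field and the Neumann condition it was proved by Fournais--Helffer for
smooth planar domains \cite{FoHe3} and generic three-dimensional ones
\cite{FoHe4}, and by Fournais--Persson \cite{FoPe} for the ball. Recently
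L\'ena--Sundqvist \cite{LeSu} obtained it for the disc at every field strength.
Much less is known for variable fields.

We work in $\R^d$, with $d=2$ or $d=3$. The vector potential $\F:\R^d\to\R^d$ is
always locally Lipschitz, and $\beta=\curl\F$ is the magnetic field. For $B>0$ we
put $\Pi=-i\nabla-B\F$ and let $\cH(B)=\Pi^2$ be the self-adjoint operator given by
the closure of the form
\[
C_0^\infty(\R^d)\ni u\mapsto q_B(u)=\int_{\R^d}|\Pi u|^2\,dx\;.
\]
We write
\[
\lambda(B)=\inf\Spec\cH(B)\;,\qquad b_0=\essinf|\beta|\;.
\]
It is assumed throughout that $b_0>0$, and that $\beta$ is positive if $d=2$. We
say that $\beta$ is a \emph{magnetic bottle} if
\begin{equation}\label{eq:bottle}
b_0<\lim_{R\to\infty}\ \essinf_{|x|>R}|\beta(x)|\;.
\end{equation}
We will also use the growth condition
\begin{equation}\label{eq:growth}
|\F(x)|\le Ce^{C|x|}\quad\text{for some }C>0\;.
\end{equation}

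Fournais and Persson Sundqvist \cite{FoPS} studied radial fields on $\R^2$ with a
non-degenerate minimum $\delta$ on a circle. They found that strong diamagnetism
fails if $\delta=0$ and holds if $\delta>0$. They then asked
\cite[Section~1.4]{FoPS} whether it can be broken on the whole plane by a strictly
positive field. To our knowledge the question has remained open.
Theorems~\ref{thm:main} and~\ref{thm:counter} answer it.

\begin{theorem}\label{thm:main}
Let $d=2$ and suppose that one of the following conditions holds.
\begin{itemize}
\item[(A)] The field is a magnetic bottle and $\F$ satisfies \eqref{eq:growth}.
\item[(B)] The potential $\F$ is globally Lipschitz.
\end{itemize}
Then
\begin{equation}\label{eq:SD}
\lim_{B_0\to\infty}\ \sup_{B'>B\ge B_0}
\Big|\frac{\lambda(B')-\lambda(B)}{B'-B}-b_0\Big|=0\;.
\end{equation}
In particular, $\lambda$ is strictly increasing for large $B$.
\end{theorem}

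Nothing is assumed about the set where $\beta=b_0$, and $\beta$ need not be
continuous. In terms of the field alone we get the following statement (see
Appendix~\ref{app}).

\begin{corollary}\label{cor:fields}
Let $d=2$. Then \eqref{eq:SD} holds for every locally H\"older continuous magnetic
bottle with $\beta(x)\le Ce^{C|x|}$. It also holds if $\beta$ is H\"older
continuous and doubly periodic, and if $\beta$ is a bounded measurable function of
$|x|$ or of $x_1$.
\end{corollary}

\begin{remark}
The usual route to strong diamagnetism goes through an expansion of $\lambda(B)$
with error $o(1)$; see \cite[Proposition~2.2]{FoHe2} and \cite{FoPS}. Such
expansions require a smooth field and a structured set of minima, for instance a
non-degenerate point \cite{HeMo,HeKo,RaVN} or the circle of \cite{FoPS}. Our proof
uses only the leading term $\lambda(B)=b_0B+o(B)$.
\end{remark}

Positivity alone is not sufficient, even for smooth fields.

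\begin{theorem}\label{thm:counter}
Let $d=2$.
\begin{itemize}
\item[(a)] There is $\beta\in C^\infty(\R^2)$, with $\beta(x)\ge1+|x|^2$ and
equality for $|x|\le1$, such that $\lambda$ is not monotone on any non-empty open
subinterval of $(0,\infty)$.
\item[(b)] Let $g:[0,\infty)\to[3,\infty)$ be non-decreasing and unbounded. There
is $\beta\in C^\infty(\R^2)$, with $1\le\beta(x)\le g(|x|)$, such that $\lambda$ is
not monotone on any half-line.
\end{itemize}
\end{theorem}

\begin{remark}
Part (a) shows that \eqref{eq:growth} cannot be dropped from (A), even for a single
non-degenerate well. Part (b) shows that \eqref{eq:bottle} cannot be dropped
either, however slowly the field grows. We do not decide whether the exponential
rate in \eqref{eq:growth}, or the Lipschitz regularity of $\F$, is optimal.
\end{remark}

For fields that do not vary too much, the method gives monotonicity from $B=0$ on.
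Here and below $|\nabla\F|^2=\sum_{j,k}|\pa_jF_k|^2$.

\begin{theorem}\label{thm:all}
Let $d=2$, $L=\|\nabla\F\|_\infty<\infty$ and $b_1=\|\beta\|_\infty$. Then, for all
$0<B<B'$,
\[
\frac{\lambda(B')-\lambda(B)}{B'-B}\ge b_0-L\sqrt{8\,(1-b_0/b_1)}\;.
\]
Thus $\lambda$ is strictly increasing on $(0,\infty)$ if $8L^2(1-b_0/b_1)<b_0^2$.
\end{theorem}

In dimension three the particle moves freely along the field lines, and this
creates an obstruction which has no counterpart in the plane.

\begin{theorem}\label{thm:3D}
Let $d=3$. Suppose that $\F$ is smooth, that \eqref{eq:bottle} and
\eqref{eq:growth} hold, and that $n=\beta/|\beta|$ has bounded curl. Let
$\Sigma=\{|\beta|=b_0\}$.
\begin{itemize}
\item[(a)] If no complete integral curve of $n$ is contained in $\Sigma$, then
\eqref{eq:SD} holds.
\item[(b)] There is a bounded field satisfying the above hypotheses for which
$\Sigma$ is a closed integral curve of $n$ and $\lambda$ is not monotone on any
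half-line.
\end{itemize}
\end{theorem}

The idea behind Theorems~\ref{thm:main} and~\ref{thm:all} comes from the Grushin
reduction of Fournais and Helffer \cite{FoHe1}. They observed that, at a Neumann
boundary, the second order term $R_0^-P_1E_0P_1R_0^+$ of the reduction changes the
coefficient of the tangential kinetic energy from $1$ to $1-4I_2$, where $I_2$ is a
matrix element of the reduced resolvent. We compute the same term for the full
operator at an exact ground state. There it cancels the kinetic energy completely;
this is the Thomas--Reiche--Kuhn sum rule. We then show that, for a positive field,
the cyclotron motion accounts for almost all of the sum, as it does exactly for a
constant field \cite{Ko}. The small part which is left controls the oscillations of
$\lambda$. The use of minimality to bound the current of a ground state goes back
to Bloch, see \cite{Bo}.

The paper is organized in the following way. Section~\ref{sec:prelim} collects
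standard estimates. The Grushin problem is introduced in
Section~\ref{sec:grushin}, where Theorems~\ref{thm:main} and~\ref{thm:all} are
proved. Section~\ref{sec:counter} contains the constructions for
Theorem~\ref{thm:counter}, and Section~\ref{sec:3D} the proof of
Theorem~\ref{thm:3D}. The choices of gauge that we need are made in
Appendix~\ref{app}.

\section{Rough energy estimates and localization}\label{sec:prelim}
Norms without index are $L^2$ norms, and the scalar product is antilinear in its
first argument. The current of a function $u$ is $J_u=\Re(\bar u\,\Pi u)$. We will
often use the diamagnetic inequality $|\nabla|u||\le|\Pi u|$. If $\psi$ is an
eigenfunction of $\cH(B)+V$ with eigenvalue $\mu$, and $f$ is real, bounded and
Lipschitz, then
\begin{equation}\label{eq:loc}
q_B(f\psi)+\int(V-\mu)|f\psi|^2\,dx=\int|\nabla f|^2|\psi|^2\,dx\;.
\end{equation}

\subsection{The leading term}
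For $d=2$ we introduce $\sfa=\Pi_1+i\Pi_2$ and $\sfa^*=\Pi_1-i\Pi_2$. Since
$[\Pi_1,\Pi_2]=iB\beta$, we have on $H^2_{\rm loc}$
\begin{equation}\label{eq:factor}
\sfa^*\sfa=\Pi^2-B\beta\;,\qquad\sfa\sfa^*=\Pi^2+B\beta\;.
\end{equation}
Hence, for compactly supported $u\in H^1(\R^2)$,
\begin{equation}\label{eq:lower2}
q_B(u)=\|\sfa u\|^2+B\int\beta|u|^2\,dx\ge B\int\beta|u|^2\,dx\;.
\end{equation}
The inequality extends to the form domain.

For $d=3$ we always work under the hypotheses of Theorem~\ref{thm:3D}. Let
$\xi_1,\xi_2,\xi_3$ be the components of $\Pi u(x)$ in a direct orthonormal frame
with third vector $n(x)$, and put
\[
\mathcal R(u)=|\xi_1+i\xi_2|^2+|\xi_3|^2
=|\Pi u|^2-n\cdot\Im(\overline{\Pi u}\times\Pi u)\;.
\]
We integrate the identity
$\curl J_u=\Im(\overline{\Pi u}\times\Pi u)-B\beta|u|^2$ against $n$ and obtain, for
$u\in C_0^\infty(\R^3)$,
\begin{equation}\label{eq:lower3}
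q_B(u)=\int\big(\mathcal R(u)+B|\beta||u|^2+J_u\cdot\curl n\big)\,dx\;.
\end{equation}
The last term is bounded in modulus by $C\|u\|\,q_B(u)^{1/2}$. So, in both
dimensions,
\begin{equation}\label{eq:lower}
(1+B^{-1/2})\,q_B(u)\ge\int\big(B|\beta|-CB^{1/2}\big)|u|^2\,dx\;.
\end{equation}

\begin{lemma}\label{lem:leading}
We have $\lambda(B)=b_0B+o(B)$ as $B\to\infty$.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{eq:lower}. At almost every $x_0$ the map $\F$
is differentiable, and $B^{1/2}(\F(x_0+B^{-1/2}y)-\F(x_0))$ converges, locally
uniformly in $y$, to a linear potential with constant field $\beta(x_0)$. The
ground state energy for that potential is $|\beta(x_0)|$. The trial functions
$e^{iB\F(x_0)\cdot x}u(B^{1/2}(x-x_0))$, with $u\in C_0^\infty$, therefore give
$\limsup\lambda(B)/B\le|\beta(x_0)|$.
\end{proof}

\subsection{Agmon estimates}
\begin{lemma}\label{lem:agmon}
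Let $K$ be a compact set with $\essinf_{\R^d\setminus K}|\beta|>b_0$. There are
$c,C>0$ such that, for large $B$, $\lambda(B)$ is a discrete eigenvalue and every
normalized ground state $\psi$ satisfies
\begin{equation}\label{eq:agmon}
\int e^{2c\sqrt B\,\dist(x,K)}\big(|\psi|^2+B^{-1}|\Pi\psi|^2\big)\,dx\le C\;.
\end{equation}
If \eqref{eq:growth} holds, then $\|\F\psi\|=\Og(1)$ and, for every neighborhood
$U$ of $K$,
\begin{equation}\label{eq:tail}
\int_{\R^d\setminus U}(1+|\F|^2)\big(|\psi|^2+|\Pi\psi|^2\big)\,dx
=\Og(B^{-\infty})\;.
\end{equation}
\end{lemma}

\begin{proof}
Choose $c>0$ with $|\beta|\ge b_0+4c^2$ outside $K$. For large $B$ we have
\[
\lambda(B)\le(b_0+c^2)B\;,\qquad
q_B(u)\ge(b_0+3c^2)B\int_{\R^d\setminus K}|u|^2\,dx\;.
\]
By Persson's theorem, $\lambda(B)$ lies below the essential spectrum. We use
\eqref{eq:loc} with $f=\exp(c\sqrt B\min\{\dist(\cdot,K),m\})$ and find
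$c^2B\int_{\R^d\setminus K}|f\psi|^2\le\lambda(B)$. Thus $\|f\psi\|\le C$, and a
second use of \eqref{eq:loc} gives $\|f\,\Pi\psi\|\le C\sqrt B$. Letting
$m\to\infty$ we get \eqref{eq:agmon}, which implies the other statements.
\end{proof}

\subsection{The derivative of the energy}
For a normalized ground state $\psi$ we define
\begin{equation}\label{eq:M}
M(\psi)=-2\int\F\cdot J_\psi\,dx\;.
\end{equation}

\begin{lemma}\label{lem:FH}
Let $V\ge0$ be continuous. Suppose that, for $B$ in an open interval, $\cH(B)+V$
has a normalized ground state $\psi_B$ with energy $\mu(B)$, and that
$\|\F\psi_B\|$ is locally bounded. Then $\mu$ is locally Lipschitz on this
interval, and $\mu'(B)=M(\psi_B)$ almost everywhere.
\end{lemma}

\begin{proof}
With $\psi_B$ as a trial function we get, for $t$ of either sign,
\[
\mu(B+t)\le\mu(B)+tM(\psi_B)+t^2\|\F\psi_B\|^2\;.
\]
The function $\mu$ is locally bounded, and so is
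$|M(\psi_B)|\le2\mu(B)^{1/2}\|\F\psi_B\|$. Both claims follow.
\end{proof}

\section{Grushin type approach in the plane}\label{sec:grushin}
\subsection{Main statements}
In this section $d=2$ and we consider $\cH(B)+V$ in two situations. In case (A) we
take $V=0$ and $B$ large. In case (B) the operator $\cH(B)$ may have no ground
state, and we take
\[
V(x)=\eps(1+|x|^2)^{1/2}\;,\qquad\eps>0\;,
\]
with $B>0$ arbitrary. The resolvent is then compact. Moreover, \eqref{eq:loc} with
$f=e^{\min\{|x|,m\}}$ shows that a normalized ground state has $e^{|x|}\psi$ and
$e^{|x|}\Pi\psi$ in $L^2$, with bounds that are locally uniform in $B$ for fixed
$\eps$.

In both cases, let $\mu$ be the lowest eigenvalue and $\psi$ a normalized ground
state. The coefficients of the equation are locally bounded, so
$\psi\in W^{2,p}_{\rm loc}$ for all $p<\infty$ and $\psi\in C^1$. Because of the
exponential decay, \eqref{eq:loc} holds for all real, globally Lipschitz $f$. From
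\eqref{eq:lower2} we get
\begin{equation}\label{eq:conc}
0\le\int(\beta-b_0)|\psi|^2\,dx\le\frac\mu B-b_0\;.
\end{equation}

Put $P_0=\cH(B)+V-\mu$, and let $\cQ\ge0$ be its quadratic form. Let $R_0^+$ be the
inclusion of $\ker P_0$ in $L^2(\R^2)$, and $R_0^-$ its adjoint. Since $\mu$ is
isolated, the Grushin problem is well posed:
\[
\begin{pmatrix}P_0&R_0^+\\R_0^-&0\end{pmatrix}^{-1}
=\begin{pmatrix}E_0&R_0^+\\R_0^-&0\end{pmatrix}.
\]
Here $E_0\ge0$ vanishes on $\ker P_0$ and inverts $P_0$ on the orthogonal
complement. We have no useful bound on $\|E_0\|$, since nothing is known about the
spectral gap. We will only need the two matrix elements
\[
I_-=\langle\sfa\psi\,|\,E_0\,\sfa\psi\rangle\;,\qquad
I_+=\langle\sfa^*\psi\,|\,E_0\,\sfa^*\psi\rangle\;.
\]

\begin{proposition}\label{prop:sum}
We have $I_-+I_+=1$. For every globally Lipschitz real vector field $G$,
\begin{equation}\label{eq:current}
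\Big|2\int G\cdot J_\psi\,dx+\int(\curl G)\,|\psi|^2\,dx\Big|
\le\sqrt{8I_-}\;\|\nabla G\|_\infty\;.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:sat}
Let $B\to\infty$ along a sequence. For each $B$ let $V$, $\mu$, $\psi$ be as above,
and let $\chi\in C_0^\infty(\R^2;[0,1])$ satisfy $|\nabla\chi|\le1$. Suppose that
\begin{equation}\label{eq:hyp}
\begin{gathered}
\mu/B\to b_0\;,\qquad\|(1-\chi)\psi\|\to0\;,\\
\|\beta\|_{L^\infty(\supp\chi)}+\|V\psi\|^2+\int V|\Pi\psi|^2\,dx=\Og(1)\;.
\end{gathered}
\end{equation}
Then $I_-\to0$.
\end{proposition}

\subsection{The second order term}
If $\Pi_j$ is replaced by $\Pi_j+\xi$, with $\xi\in\R$, then $P_0$ is perturbed by
$\xi P_1+\xi^2$, where $P_1=2\Pi_j$. As in \cite{FoHe1}, the coefficient of $\xi^2$
in the reduced operator is $1-R_0^-P_1E_0P_1R_0^+$. Here the perturbation is a
change of gauge, so this coefficient should vanish. The proof begins with a direct
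verification of this fact.

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
The function $x_j\psi$ is in the form domain and satisfies
$P_0(x_j\psi)=-2i\,\Pi_j\psi$. Hence $\Pi_j\psi\perp\ker P_0$ and, by \eqref{eq:loc},
\[
4\langle\Pi_j\psi\,|\,E_0\Pi_j\psi\rangle=\cQ(x_j\psi)=1\;,\qquad j=1,2\;.
\]
The parallelogram identity now gives $I_-+I_+=2(\frac14+\frac14)=1$.

For $u$ in the form domain and $w\perp\ker P_0$, the Cauchy--Schwarz inequality for
$\cQ$, applied to $u$ and $E_0w$, reads
\begin{equation}\label{eq:CS}
|\langle u\,|\,w\rangle|^2\le\cQ(u)\,\langle w\,|\,E_0w\rangle\;.
\end{equation}
We take $u=(G_1+iG_2)\psi$ and $w=\sfa\psi$. By \eqref{eq:loc},
\[
\cQ(u)\le2\cQ(G_1\psi)+2\cQ(G_2\psi)\le2\|\nabla G\|_\infty^2\;.
\]
Since $\Re(i\bar\psi\,\Pi\psi)=\frac12\nabla|\psi|^2$, we have
\[
2\Re(\bar u\,\sfa\psi)=2G\cdot J_\psi+G_1\pa_2|\psi|^2-G_2\pa_1|\psi|^2\;.
\]
An integration by parts shows that the left side of \eqref{eq:current} equals
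$2|\Re\langle u\,|\,\sfa\psi\rangle|$, and \eqref{eq:CS} concludes the proof.
\end{proof}

\subsection{A trial function for $I_+$}
By \eqref{eq:CS}, every trial function gives a lower bound on $I_+$, and therefore
an upper bound on $I_-$. We choose
\[
v=\chi\,\sfa^*\psi\in H^1(\R^2)\;.
\]
By \eqref{eq:factor},
\begin{equation}\label{eq:av}
\sfa v=\chi(\mu+B\beta-V)\psi-i(\pa_1\chi+i\pa_2\chi)\,\sfa^*\psi\;.
\end{equation}
No derivative of $\beta$ appears here. From \eqref{eq:CS} and \eqref{eq:lower2} we
obtain
\begin{equation}\label{eq:Iplus}
|\langle\sfa v\,|\,\psi\rangle|^2
\le I_+\Big(\|\sfa v\|^2+\int(B\beta+V-\mu)|v|^2\,dx\Big)\;.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:sat}]
We have $\|v\|^2\le\|\sfa^*\psi\|^2\le2\mu$. By \eqref{eq:conc} and \eqref{eq:hyp},
$\|\chi(\beta-b_0)\psi\|\to0$. So \eqref{eq:av} gives
\begin{equation}\label{eq:av2}
\|\sfa v-2b_0B\psi\|=o(B)\;.
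\end{equation}
With \eqref{eq:lower2} and the diamagnetic inequality it follows that
\begin{equation}\label{eq:sizes}
\|v\|+\|\nabla|\psi|\|=\Og(B^{1/2})\;,\qquad\|\sfa v\|+\|\nabla|v|\|=\Og(B)\;.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\int(\beta-b_0)|v|^2\,dx=o(B)\;.
\end{equation}
Admit this for a moment. As $\mu\ge b_0B$ and $\int V|v|^2=\Og(1)$, inequality
\eqref{eq:Iplus} becomes
\[
4b_0^2B^2-o(B^2)\le I_+\big(4b_0^2B^2+o(B^2)\big)\;.
\]
Hence $0\le I_-=1-I_+\le o(1)$, which is the assertion.

To prove \eqref{eq:claim}, we show that $v$ has little mass where it is much larger
than $B^{1/2}|\psi|$. Let $B\ge1$, $s\in(0,1)$, $\eta>0$, and
\[
\phi=(1-\tau^s)_+\;,\qquad\tau=\frac{B^{1/2}}{s}\,\frac{|\psi|+\eta}{|v|+\eta}\;.
\]
Then $\phi$ is a Lipschitz function of $(|\psi|,|v|)$, so $\phi\in H^1_{\rm loc}$,
and
\[
0\le\phi\le1\;,\qquad
|\nabla\phi|\le s\Big(\frac{|\nabla|\psi||}{|\psi|+\eta}
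+\frac{|\nabla|v||}{|v|+\eta}\Big)\;.
\]
Where $\phi\ne0$ we have $|\psi|\le sB^{-1/2}|v|$. The function $\chi\phi v$ belongs
to $W^{1,1}$ and has compact support, and $\psi\in C^1$. We may thus integrate by
parts:
\begin{align*}
\int\phi|v|^2\,dx&=\int\bar\psi\,\sfa(\chi\phi v)\,dx
\le\int|\psi|\big(\phi|\sfa v|+|\nabla\phi||v|+|v|\big)\,dx\\
&\le sB^{-1/2}\|v\|\,\|\sfa v\|
+s\big(\|v\|\,\|\nabla|\psi|\|+\|\nabla|v|\|\big)+\|v\|\;.
\end{align*}
By \eqref{eq:sizes} this is at most $C(sB+B^{1/2})$, with $C$ independent of $s$,
$\eta$ and $B$.

Let $T=2^{1/s}/s$ and $S=\{|v|>TB^{1/2}|\psi|\}$. On $S$ we have
$\lim_{\eta\to0}\phi\ge\frac12$, so Fatou's lemma gives
$\int_S|v|^2\le2C(sB+B^{1/2})$. Since $\beta$ is uniformly bounded on $\supp\chi$,
\[
\frac1B\int(\beta-b_0)|v|^2\,dx
\le C'(s+B^{-1/2})+T^2\int(\beta-b_0)|\psi|^2\,dx\;.
\]
We let $B\to\infty$, using \eqref{eq:conc}, and then $s\to0$. This proves
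\eqref{eq:claim}.
\end{proof}

\subsection{End of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:main} in case {\rm(A)}]
Let $K$ be a closed disc as in Lemma~\ref{lem:agmon}. Fix $\chi$ equal to $1$ near
$K$, with $|\nabla\chi|\le1$. By Lemmas~\ref{lem:leading} and~\ref{lem:agmon}, the
conditions \eqref{eq:hyp} hold for any sequence of ground states with $B\to\infty$.
So $I_-\to0$. We use successively \eqref{eq:tail}, then \eqref{eq:current} with
$G=\chi\F$, and finally \eqref{eq:tail} and \eqref{eq:conc}:
\[
M(\psi)=-2\int\chi\F\cdot J_\psi\,dx+o(1)
=\int\curl(\chi\F)\,|\psi|^2\,dx+o(1)=b_0+o(1)\;.
\]
Now \eqref{eq:SD} follows from Lemma~\ref{lem:FH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case {\rm(B)} and of
Theorem~\ref{thm:all}]
We let $\eps\to0$ along a sequence, and write $\mu_\eps(B)$ for $\mu$ and
$M_\eps(B)$ for $M(\psi)$. By \eqref{eq:current} with $G=\F$,
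\begin{equation}\label{eq:MB}
\Big|M_\eps(B)-\int\beta|\psi|^2\,dx\Big|\le L\sqrt{8I_-}\;.
\end{equation}
In particular $|M_\eps|\le b_1+\sqrt8\,L$. As $C_0^\infty$ is a form core,
$\mu_\eps(B)\to\lambda(B)$. So Lemma~\ref{lem:FH} gives
\begin{equation}\label{eq:int}
\lambda(B')-\lambda(B)=\lim_{\eps\to0}\int_B^{B'}M_\eps(t)\,dt\;.
\end{equation}
For fixed $B$ we have $\int V|\psi|^2\le\mu_\eps(B)-\lambda(B)\to0$. Testing the
eigenvalue equation with $V\psi$ and using $|\Delta V|\le2\eps$, we get
\begin{equation}\label{eq:Vsmall}
\int V|\Pi\psi|^2\,dx+\|V\psi\|^2
=\int\big(\mu_\eps V+\tfrac12\Delta V\big)|\psi|^2\,dx\longrightarrow0\;.
\end{equation}

Consequently, \eqref{eq:hyp} holds along any sequence $B\to\infty$ if, for each $B$,
we take $\eps$ small enough and then $\chi$ equal to $1$ on a large enough disc.
Proposition~\ref{prop:sat}, \eqref{eq:MB} and \eqref{eq:conc} yield
\[
\lim_{B\to\infty}\ \limsup_{\eps\to0}|M_\eps(B)-b_0|=0\;.
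\]
Together with \eqref{eq:int} and Fatou's lemma, this proves \eqref{eq:SD}.

For Theorem~\ref{thm:all}, fix $B>0$ and put
$\nu=\mu_\eps+B\int\beta|\psi|^2\ge2b_0B$. In \eqref{eq:Iplus} we take
$\chi=\chi_0(\cdot/R)$, with $\chi_0=1$ near $0$, and let $R\to\infty$. The
inequality then holds with $v=\sfa^*\psi$ and $\sfa v=(\mu_\eps+B\beta-V)\psi$. By
\eqref{eq:Vsmall} we have, as $\eps\to0$,
\begin{gather*}
\langle\sfa v\,|\,\psi\rangle=\|v\|^2=\nu+o(1)\;,\qquad
\|\sfa v\|^2\le(\mu_\eps+b_1B)\nu+o(1)\;,\\
\int(B\beta+V-\mu_\eps)|v|^2\,dx\le(b_1B-\mu_\eps)\nu+o(1)\;.
\end{gather*}
Hence $I_+\ge\nu/(2b_1B)-o(1)\ge b_0/b_1-o(1)$. By \eqref{eq:MB},
\[
\liminf_{\eps\to0}M_\eps(B)\ge b_0-L\sqrt{8(1-b_0/b_1)}\;,
\]
and we conclude again by \eqref{eq:int} and Fatou's lemma.
\end{proof}

\section{Positive fields without strong diamagnetism}\label{sec:counter}
In this section $d=2$, all fields are smooth, and we write $\lambda(B,\beta)$ for
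the ground state energy.

\subsection{An array of flux tubes}
A very thin tube is almost invisible when its flux lies in $2\pi\mathbb Z$. When
the flux is an odd multiple of $\pi$ the tube is repulsive, as in the Hardy
inequality of Laptev and Weidl \cite{LaWe}. If the flux is large, a small change of
$B$ leads from one situation to the other. We use many tubes at once, because the
sign of the total effect can then be determined.

\begin{proposition}\label{prop:tubes}
Let $B_*>0$ and suppose that
$\lambda_*:=\lambda(B_*,\beta)<B_*\liminf_{|x|\to\infty}\beta(x)$. Let $Q$ be a
closed unit square and $\eps>0$. Then there are a smooth function $\gamma\ge0$
supported in $Q$ and numbers $0<B_-<B_*<B_+$, with $B_+-B_-<\eps$, such that
\[
\lambda(B_\pm,\beta+\gamma)
<\min\big\{\lambda(B_*,\beta+\gamma),\ \lambda_*+\eps\big\}\;.
\]
\end{proposition}

\begin{proof}
Let $\F$ be a smooth potential for $\beta$, and $q_B$ the corresponding form.

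\smallskip\noindent{\bf Construction and upper bound.}
For even $k$, divide $Q$ into $k^2$ equal squares, with centers $y_1,\dots,y_{k^2}$.
Points have zero capacity in the plane. So there is a normalized
$u_k\in C_0^\infty(\R^2)$, vanishing near all the centers, with
$q_{B_*}(u_k)<\lambda_*+1/k$. Choose $r_k<1/(4k)$ such that the closed discs of
radius $r_k$ about the centers do not meet $\supp u_k$. In each disc we place a
smooth, non-negative, radial bump with integral $2\pi$, and we call their sum
$\sigma_k$. The field $\sigma_k$ has a smooth potential which equals
$\sum_j\nabla\varphi_j$ outside the discs, $\varphi_j$ being the polar angle about
$y_j$. For a positive integer $N$, put
\[
\gamma_k=\frac{N+\frac12}{B_*}\,\sigma_k\;,\qquad
B_\pm=B_*\Big(1\pm\frac1{2N+1}\Big)\;.
\]
Then $B_\pm\gamma_k=N_\pm\sigma_k$, with $N_-=N$ and $N_+=N+1$. The trial functions
$\exp(iN_\pm\sum_j\varphi_j)\,u_k$ give
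$\lambda(B_\pm,\beta+\gamma_k)\le q_{B_\pm}(u_k)$. We fix $N=N(k)$ so large that
\[
B_+-B_-<1/k\;,\qquad\lambda(B_\pm,\beta+\gamma_k)<\lambda_*+1/k\;.
\]
It remains to prove that
\begin{equation}\label{eq:strict}
\liminf_{k\to\infty}\lambda(B_*,\beta+\gamma_k)>\lambda_*\;,
\end{equation}
for then $\gamma=\gamma_k$ has the required properties when $k$ is large.

\smallskip\noindent{\bf The ground states leave $Q$.}
Suppose that \eqref{eq:strict} fails. Along a subsequence,
$\mu_k=\lambda(B_*,\beta+\gamma_k)$ has a limit which is at most $\lambda_*$. By the
hypothesis there are $c,R_0>0$ such that $B_*\beta-\mu_k\ge c$ for $|x|\ge R_0$ and
large $k$. By \eqref{eq:lower2} and Persson's theorem, there is a normalized ground
state $\psi_k$. We apply \eqref{eq:loc} and \eqref{eq:lower2} with
$f=\min\{1,(|x|/R-1)_+\}$ and get
\[
\int_{|x|>2R}|\psi_k|^2\,dx\le c^{-1}R^{-2}\;,\qquad R\ge R_0\;.
\]
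Moreover $|\psi_k|$ is bounded in $H^1(\R^2)$. After a further extraction,
$|\psi_k|\to w$ in $L^2(\R^2)$, with $w\in H^1(\R^2)$ and $\|w\|=1$.

Let $S_k$ be the union of the annuli $1/(4k)<|x-y_j|<1/(2k)$. Consider a circle
$|x-y_j|=r$ in one of them. The flux of $B_*(\beta+\gamma_k)$ through it, divided
by $2\pi$, is $N+\frac12+\Og(k^{-2})$. For large $k$ its distance to $\mathbb Z$ is
at least $\frac14$. By Fourier series, the magnetic Laplacian on the circle is
bounded below by $(4r)^{-2}\ge k^2/4$. Integration in $r$ gives
\[
\int_{S_k}|\psi_k|^2\,dx\le4\mu_kk^{-2}\longrightarrow0\;.
\]
Now $|\psi_k|^2\to w^2$ in $L^1$, while $1_{S_k}\to\frac{3\pi}{16}1_Q$ in the
weak-$*$ topology of $L^\infty$. Therefore $w=0$ on $Q$.

\smallskip\noindent{\bf The limit outside $Q$.}
A loop in $U=\R^2\setminus Q$ has the same winding number about all the centers,
and their number is even. So
\[
f_k=\exp\Big(-i(N+\tfrac12)\sum_j\varphi_j\Big)\psi_k
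\]
is single-valued on $U$, and $\int_U|(-i\nabla-B_*\F)f_k|^2\le\mu_k$. A subsequence
converges, weakly in $H^1(U\cap\{|x|<R\})$ for every large $R$, to a function $f$
with
\[
|f|=w\ \text{ on }U\;,\qquad\int_U|(-i\nabla-B_*\F)f|^2\,dx\le\lambda_*\;.
\]
The trace of $w$ on $\pa Q$ is zero, hence so is that of $f$. The extension of $f$
by zero is thus a normalized element of the form domain with
$q_{B_*}(f)\le\lambda_*$. It is therefore an eigenfunction of $\cH(B_*)$ which
vanishes on $Q$. This contradicts the unique continuation theorem \cite{Ar}, by
which a solution of $|\Delta f|\le C(|\nabla f|+|f|)$ on a connected open set is
zero as soon as it vanishes on an open subset. This proves \eqref{eq:strict}.
\end{proof}

\subsection{A nowhere monotone energy}
\begin{proof}[Proof of Theorem~\ref{thm:counter}\,{\rm(a)}]
Let $\mathcal B$ be the set of smooth fields $\beta\ge\beta_0:=1+|x|^2$. Let
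$\lambda_R(B,\beta)$ be the lowest Dirichlet eigenvalue in the disc $|x|<R$. It
depends only on the field in that disc, and decreases to $\lambda(B,\beta)$ as
$R\to\infty$. The IMS formula for the covering by $\{|x|<R\}$ and $\{|x|>R/2\}$,
together with \eqref{eq:lower2}, gives for all $\beta\in\mathcal B$
\[
\min\{\lambda_R(B,\beta),BR^2/4\}-CR^{-2}\le\lambda(B,\beta)\le\lambda_R(B,\beta)\;,
\]
with an absolute constant $C$. We deduce the following stability property. Given
$\beta\in\mathcal B$, $B>0$ and $\delta>0$, there is $R$ such that
$|\lambda(B,\tilde\beta)-\lambda(B,\beta)|<\delta$ for all
$\tilde\beta\in\mathcal B$ which agree with $\beta$ on $|x|\le R$.

Let $(I_m)_{m\ge1}$ enumerate the open subintervals of $(0,\infty)$ with rational
end points, and put $R_0=1$. Suppose that $\beta_{m-1}\in\mathcal B$ and $R_{m-1}$
have been chosen. We apply Proposition~\ref{prop:tubes} with a square in
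$\{|x|>R_{m-1}\}$. This gives $\beta_m\in\mathcal B$, equal to $\beta_{m-1}$ on
$|x|\le R_{m-1}$, and three points $B_-<B_*<B_+$ in $I_m$ with
\[
\lambda(B_\pm,\beta_m)<\lambda(B_*,\beta_m)\;.
\]
We choose $R_m\ge R_{m-1}+1$ such that these two inequalities persist for every
field in $\mathcal B$ which agrees with $\beta_m$ on $|x|\le R_m$. The sequence
$(\beta_m)$ is eventually constant on each compact set. Its limit $\beta$ belongs
to $\mathcal B$, and $\lambda(\cdot,\beta)$ is monotone on no $I_m$.
\end{proof}

\subsection{Fields of slow growth}
\begin{proof}[Proof of Theorem~\ref{thm:counter}\,{\rm(b)}]
Fix smooth functions on $\R$ with $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $[-1,1]$ and
$\supp\chi\subset(-2,2)$. Let $C_0=\sup(|\chi'|^2+|\tilde\chi'|^2)$ and $c_m=1+1/m$.
We first construct, for $m\ge2$, smooth fields $\beta_m\ge c_m$, equal to $3$
outside the unit disc, and numbers $m\le B_m<B_m'$, such that
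\begin{gather}
\lambda(B_m',\beta_m)+2C_0<\min\{\lambda(B_m,\beta_m),\,c_{m-1}B_m\}\;,
\label{eq:block1}\\
\lambda(B_l,\beta_m)\ge2B_l\quad\text{for }2\le l<m\;.\label{eq:block2}
\end{gather}
Start from a field with minimum $c_m$ which equals $3$ outside a compact set. By
Lemma~\ref{lem:leading}, its energy at a large value $B_*$ is less than
$c_{m-1}B_*$. Proposition~\ref{prop:tubes} provides a field $\hat\beta\ge c_m$,
equal to $3$ outside a compact set, and $B_+>B_*$ with
\[
\lambda(B_+,\hat\beta)<\min\{\lambda(B_*,\hat\beta),\,c_{m-1}B_*\}\;.
\]
Put $\beta_m=\hat\beta(\cdot/r)$, $B_m=B_*/r^2$ and $B_m'=B_+/r^2$. Since
$\lambda(B/r^2,\beta_m)=r^{-2}\lambda(B,\hat\beta)$, we get \eqref{eq:block1} for
small $r$. Suppose next that a normalized $u$ has energy at most $2B_l$ in the field
$B_l\beta_m$. The diamagnetic and Sobolev inequalities bound $\|u\|_{L^4}$
independently of $r$. The set $\{\beta_m\ne3\}$ has area $\Og(r^2)$, so by
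\eqref{eq:lower2} the energy of $u$ is at least $3B_l-\Og(r)$. For small $r$ this is
a contradiction, and \eqref{eq:block2} follows.

Now choose $p_m\ge1$ with $p_{m+1}\ge p_m+5$ and $g(p_m-1)\ge\max\beta_m$. Define
$\beta(x)=\beta_m(x_1-p_m,x_2)$ on the strip $|x_1-p_m|<2$, and $\beta=3$ outside
these strips. Then $1\le\beta(x)\le g(|x|)$. On a strip, two potentials with the
same field are gauge equivalent. We apply the IMS formula to the field $\beta$, with
the cut-off functions $\chi(x_1-p_m)$, $m\ge2$, and $\prod_m\tilde\chi(x_1-p_m)$. We
apply it also to the field $\beta_m$, with $\chi(x_1)$ and $\tilde\chi(x_1)$. Using
\eqref{eq:lower2} where the field equals $3$, we obtain
\begin{align*}
\lambda(B,\beta)&\ge\min\big\{3B,\ \inf_l\lambda(B,\beta_l)\big\}-C_0\;,\\
\lambda(B,\beta_m)&\ge\min\big\{3B,\ \lambda(B,\beta)\big\}-C_0\;.
\end{align*}
By \eqref{eq:block1}, $\lambda(B_m',\beta_m)+C_0<3B_m'$. So the second inequality
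gives $\lambda(B_m',\beta)\le\lambda(B_m',\beta_m)+C_0$. For $l\ne m$ we have
$\lambda(B_m,\beta_l)\ge c_{m-1}B_m$, by \eqref{eq:lower2} if $l<m$ and by
\eqref{eq:block2} if $l>m$. The first inequality and \eqref{eq:block1} then give
\[
\lambda(B_m,\beta)>\lambda(B_m',\beta_m)+C_0\ge\lambda(B_m',\beta)\;.
\]
Since $B_m\to\infty$ and $\lambda(B,\beta)\ge B$, the energy is monotone on no
half-line.
\end{proof}

\section{The three-dimensional case}\label{sec:3D}
Here $\Sigma$ is compact, and Lemma~\ref{lem:agmon} applies to each of its compact
neighborhoods. Thus \eqref{eq:tail} holds for every neighborhood $U$ of $\Sigma$.

\subsection{No field line in the set of minima}
Since the field is smooth, the current across the field lines can be expressed by a
commutator. This device was used by Fournais \cite{Fo} for the current of an
electron gas.

\begin{proof}[Proof of Theorem~\ref{thm:3D}\,{\rm(a)}]
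By Lemma~\ref{lem:transport} there is $\phi\in C_0^\infty(\R^3)$ with
$\beta\cdot(\F-\nabla\phi)=0$ near $\Sigma$. Let $X\in C_0^\infty(\R^3;\R^3)$ be
equal to $|\beta|^{-2}(\F-\nabla\phi)\times\beta$ near $\Sigma$. Then
$\F-\nabla\phi=\beta\times X$ near $\Sigma$, and taking the curl we find there
\[
\beta=\beta\Div X+(X\cdot\nabla)\beta-(\beta\cdot\nabla)X\;.
\]
We take the scalar product with $n/|\beta|$. As $\nabla|\beta|=0$ on $\Sigma$, we get
\begin{equation}\label{eq:trace}
\vartheta:=\Div X-\sum_{j,k}n_jn_k\,\pa_jX_k=1\quad\text{on }\Sigma\;.
\end{equation}

Let $\psi$ be a normalized ground state. Since $\Div J_\psi=0$, \eqref{eq:tail}
gives
\begin{equation}\label{eq:M3}
M(\psi)=2\int(X\times\beta)\cdot J_\psi\,dx+o(1)\;.
\end{equation}
For $u=X\cdot\Pi\psi$ the commutation relations give
\[
\Pi_ju=X\cdot\Pi\,\Pi_j\psi-i\sum_k(\pa_jX_k)\Pi_k\psi+iB(X\times\beta)_j\psi\;.
\]
We insert this in
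$\sum_j\langle\Pi_j\psi\,|\,\Pi_ju\rangle=\lambda\langle\psi\,|\,u\rangle$ and take
imaginary parts. We use the identities
$\Im(\bar f\,\Pi f)=-\frac12\nabla|f|^2$ and
$|\Pi\psi|^2-\lambda|\psi|^2=\frac12\Delta|\psi|^2$. With
$T_{jk}=\Re(\overline{\Pi_j\psi}\,\Pi_k\psi)$, the result is
\begin{equation}\label{eq:virial}
B\int(X\times\beta)\cdot J_\psi\,dx
=\sum_{j,k}\int(\pa_jX_k)T_{jk}\,dx-\frac14\int(\Delta\Div X)|\psi|^2\,dx\;.
\end{equation}

At a point where $\mathcal R(\psi)=0$ we have
$T_{jk}=\frac12|\Pi\psi|^2(\delta_{jk}-n_jn_k)$. Both sides are quadratic in
$\Pi\psi$, so at every point
\[
\big|T_{jk}-\tfrac12|\Pi\psi|^2(\delta_{jk}-n_jn_k)\big|
\le C\,|\Pi\psi|\,\mathcal R(\psi)^{1/2}\;.
\]
By \eqref{eq:lower3}, a density argument and Lemma~\ref{lem:leading},
\[
\int\mathcal R(\psi)\,dx\le\lambda(B)-b_0B+C\lambda(B)^{1/2}=o(B)\;.
\]
Thus \eqref{eq:M3} and \eqref{eq:virial} give
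$M(\psi)=B^{-1}\int\vartheta\,|\Pi\psi|^2\,dx+o(1)$. The function $\vartheta$ is
continuous and bounded. By \eqref{eq:trace} and \eqref{eq:tail} we conclude that
\[
M(\psi)=\lambda(B)/B+o(1)=b_0+o(1)\;,
\]
and Lemma~\ref{lem:FH} gives \eqref{eq:SD}.
\end{proof}

\subsection{A closed field line}
The mechanism is the Little--Parks effect, as in \cite{Er,FoPS}, with a field line
in the role of the ring.

\begin{proof}[Proof of Theorem~\ref{thm:3D}\,{\rm(b)}]
We use cylindrical coordinates $(r,\varphi,z)$ and let
$\omega=\{(r-1)^2+z^2<1/16\}$. Choose three smooth functions with values in $[0,1]$:
\begin{itemize}
\item $\theta_1(r)$, equal to $0$ for $r\le1/6$ and to $1$ for $r\ge1/3$;
\item $\theta_2(r)$, equal to $r^2$ for $r\le1/3$ and to $1$ for $r\ge1/2$;
\item $\theta_3(r,z)$, supported in $\omega$ and equal to $1$ exactly at $(1,0)$.
\end{itemize}
Put
\[
\F=f(r,z)\,e_z+3\theta_2(r)\nabla\varphi\;,\qquad
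f(r,z)=-\int_1^r\big(2\theta_1(t)-\theta_3(t,z)\big)\,dt\;.
\]
This potential is smooth on $\R^3$ and grows linearly. Its field
\[
\beta=(2\theta_1-\theta_3)\,e_\varphi+3r^{-1}\theta_2'\,e_z
\]
is bounded together with its derivatives, and $|\beta|\ge2$ outside $\omega$. So the
hypotheses are satisfied, $b_0=1$, and $\Sigma$ is the field line $\{r=1,\ z=0\}$.
For $u$ supported in $\omega$,
\[
q_B(u)=\int\Big(|\pa_ru|^2+|(-i\pa_z-Bf)u|^2
+r^{-2}|(-i\pa_\varphi-3B)u|^2\Big)\,dx\;.
\]

Let $B_j=(j+\frac12)/3$, with $j$ a large integer. By rotational symmetry,
$\cH(B_j)$ has a ground state with $-i\pa_\varphi\psi=m\psi$ for some
$m\in\mathbb Z$. We multiply it by a fixed function of $(r,z)$, supported in
$\omega$ and equal to $1$ near $\Sigma$, and normalize. By \eqref{eq:loc} and
\eqref{eq:tail}, the resulting function $u$ satisfies
\[
q_{B_j}(u)=\lambda(B_j)+o(1)\;,\qquad\|u/r\|\to1\;,\qquad\|fu\|\to0\;.
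\]
The functions $u_\pm=e^{i(3B_j\pm1/2-m)\varphi}u$ are single-valued and have no
angular energy at $B_j\pm\frac16$. Since $|m-3B_j|\ge\frac12$,
\begin{align*}
\lambda(B_j+\tfrac16)+\lambda(B_j-\tfrac16)
&\le2q_{B_j}(u)-2(m-3B_j)^2\|u/r\|^2+\tfrac1{18}\|fu\|^2\\
&\le2\lambda(B_j)-\tfrac12+o(1)\;.
\end{align*}
If $\lambda$ were non-decreasing on a half-line, we could replace $\lambda(B_j)$ by
$\lambda(B_j+\frac16)$ on the right. This would give
\[
\lambda\big(\tfrac{j+1}3\big)-\lambda\big(\tfrac j3\big)\ge\tfrac12-o(1)\;,
\]
and hence $\liminf_{j\to\infty}\lambda(j/3)/(j/3)\ge\frac32$, contrary to
Lemma~\ref{lem:leading}. As $\lambda(B)\to\infty$, the function is not
non-increasing on a half-line either.
\end{proof}

\appendix
\section{Choices of gauge}\label{app}
\begin{proof}[Proof of Corollary~\ref{cor:fields}]
Let $\beta$ be locally H\"older continuous and of at most exponential growth. Let
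$\eta$ be a radial mollifier, $\Gamma=\frac1{2\pi}\log|x|$ and
$k=\Gamma-\Gamma*\eta$. By the mean value property $k$ has compact support, and
$\nabla k\in L^1$. The function $w=k*\beta$ solves $\Delta w=\beta-\eta*\beta$, so it
is of class $C^2$. The potential
\[
\F(x)=\Big(-\pa_2w,\ \pa_1w+\int_0^{x_1}(\eta*\beta)(t,x_2)\,dt\Big)
\]
is $C^1$, has curl $\beta$ and satisfies \eqref{eq:growth}. For a bottle we are
therefore in case (A).

If $\beta$ is H\"older continuous and doubly periodic with mean $\bar\beta$, let $w$
be a periodic solution of $\Delta w=\beta-\bar\beta$ and take
$\F=(-\pa_2w,\pa_1w+\bar\beta x_1)$. In the last two cases take
\[
\F=\frac{(-x_2,x_1)}{|x|^2}\int_0^{|x|}t\beta(t)\,dt
\qquad\text{and}\qquad\F=\Big(0,\int_0^{x_1}\beta(t)\,dt\Big)\;.
\]
These three potentials are globally Lipschitz, so we are in case (B).
\end{proof}

The next lemma is a form of a theorem of Duistermaat and H\"ormander
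\cite[Section~6.4]{DuHo}. We include a proof.

\begin{lemma}\label{lem:transport}
Let $n$ be a smooth unit vector field on $\R^3$, and $\Sigma$ a compact set which
contains no complete integral curve of $n$. For every real $f\in C^\infty(\R^3)$
there is a real $\phi\in C_0^\infty(\R^3)$ with $n\cdot\nabla\phi=f$ near $\Sigma$.
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the flow of $n$. No forward orbit stays in $\Sigma$, since its
limit set would contain a complete orbit. By compactness there are $T>0$ and a
smooth function $\theta\ge0$, vanishing near $\Sigma$, such that
$\int_0^T\theta(\Phi_sx)\,ds>1$ for all $x$ near $\Sigma$. Let $\zeta$ be smooth, with
$\zeta(0)=1$ and $\zeta=0$ on $[1,\infty)$. For $x$ near $\Sigma$ put
\[
\phi(x)=-\int_0^\infty f(\Phi_tx)\,
\zeta\Big(\int_0^t\theta(\Phi_sx)\,ds\Big)\,dt\;.
\]
The integrand vanishes for $t\ge T$, so $\phi$ is smooth. Since $\theta$ vanishes
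near $x$, the value $\phi(\Phi_\tau x)$ is given, for small $\tau$, by the same
formula with the outer integral starting at $\tau$. Differentiation at $\tau=0$
gives $n\cdot\nabla\phi=f$. It remains to multiply $\phi$ by a cut-off function
equal to $1$ near $\Sigma$.
\end{proof}

\end{document}
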